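# Direct measurement of an arbitrary two-qubit interaction with the fewest product states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accurate two-qubit gates require knowledge of the interaction that generates them. This interaction can be reconstructed from the concurrence that it produces from product states, but the known scheme excludes degenerate couplings. We remove this restriction and determine the cost. Five product states, four of them fixed in advance, identify every fully non-local two-qubit Hamiltonian, up to a sign that no product input reveals for Ising and isotropic couplings. No scheme with four states does so. If all inputs are fixed in advance, at least seven are needed and eight suffice. We also classify the Hamiltonians with identical concurrence when single-qubit terms are present, and give an error bound with optimal shot-noise scaling. We apply the method to spin-orbit corrections in quantum dots.

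---

A two-qubit gate can be no more accurate than our knowledge of the coupling that drives it. In solid-state devices this coupling differs between pairs of qubits, so it has to be measured. For spins in quantum dots, spin-orbit effects deform the exchange into

$$H=J\,[\mathbf S_1\cdot\mathbf S_2+\vec\beta\cdot(\mathbf S_1\times\mathbf S_2)+\mathbf S_1\cdot\Gamma\,\mathbf S_2],\tag{1}$$

with a Dzyaloshinskii–Moriya vector $\vec\beta$ and a symmetric tensor $\Gamma$. This is a fully non-local Hamiltonian $\sum_{ij}d_{ij}\sigma_i\otimes\sigma_j$, which we call an *interaction* for short.

Existing methods fall into two groups. The first uses outcome probabilities in a known measurement frame. It includes Bayesian Hamiltonian tomography [1], minimal input sets for gates [2], and protocols that reach the Heisenberg limit with interleaved control [3]. Recent work identifies generic many-qubit Hamiltonians under severe restrictions on control [4].

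The second group uses only the entanglement of the output, which is unaffected by local rotations before readout. Cole, Devitt and Hollenberg treated diagonal $d_{ij}$ [5]. Devitt, Cole and Hollenberg then reconstructed non-diagonal interactions from three product states and a fourth chosen from the data [6]. To our knowledge, theirs is the most general published scheme of this kind. It assumes distinct, non-zero canonical coefficients. They remark that the other cases can also be handled but give no procedure, and they leave the error analysis open. Sontag's general theorem [7] guarantees that 19 generic experiments separate all distinguishable nine-parameter models, but it does not say which models are distinguishable.

The excluded cases include the Ising, XY, XXZ and isotropic couplings, and the form of Eq. (1) derived by Kavokin [8]. This letter covers all of them. We first determine what concurrence can reveal about any two-qubit Hamiltonian. We then show that exactly five product states are needed to identify every interaction, and seven or eight if none may depend on the data. These results concern exact data. Finite statistics and quantum dots are treated last.

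We work in the magic Bell basis [9], where the following facts are standard.

- The concurrence of $\psi\in\mathbb C^4$ is $|\psi^T\psi|$, and local gates form $SO(4)$.
- A traceless Hamiltonian is $H=V+L$. The interaction $V$ is real symmetric, and the local term $L$ is imaginary antisymmetric.
- Product states form the quadric surface $X=\{\psi^T\psi=0\}\cong\mathbb{CP}^1\times\mathbb{CP}^1$. We label them by Bloch vectors $(a,b)$.

With $U=e^{-iHt}$, a product input produces the *curve*

$$C_\psi(t)=|\psi^TM(t)\psi|,\qquad M=U^TU.\tag{2}$$

The matrix $M$ is symmetric and unitary with determinant 1, so its eigenspaces are spanned by real vectors. Two Hamiltonians are *equivalent* if their curves agree for all product inputs. A scheme *identifies* $V$ if every interaction consistent with its data is equivalent to $V$.

Write $w_N=\psi^TN\psi$. On $X$ we have $w_{1-P}=-w_P$. The real projectors of ranks one and two are local rotations of the singlet projector and of $(1+\sigma_z\otimes\sigma_z)/2$. Hence

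$$P=ee^T=\tfrac14(1-\vec\sigma\cdot R\vec\sigma):\qquad |w_P|=|e\cdot\psi|^2=\tfrac14(1-a\cdot Rb),\tag{3}$$

$$P=\tfrac12(1+u\cdot\vec\sigma\otimes v\cdot\vec\sigma):\qquad |w_P|^2=\tfrac14\,s(u,a)\,s(v,b).\tag{4}$$

Here $R\in SO(3)$, $u$ and $v$ are unit vectors, and $s(u,a)=1-(u\cdot a)^2$.

**Lemma 1.** *Let $N,N'$ be complex symmetric. If $w_N=0$ on $X$, then $N\propto1$. If $|w_{N'}|=|w_N|$ on $X$, then $N'=e^{i\phi}N+c\,1$.*

*Proof.* The first claim holds because the quadric is irreducible. For the second, we may assume $w_N\not\equiv0$. Then $w_{N'}/w_N$ is holomorphic with modulus one, hence constant. ∎

The next lemma is a parameter count of the kind used in Ref. [7]. Dimensions are real, and we use the basic properties of semialgebraic sets [10]. Equality of two curves is a polynomial condition, since two sums of at most $n$ exponentials agree once their first $2n$ Taylor coefficients do. A polynomial condition that does not hold on all of $X$ has codimension at least 1, and a complex curve has codimension 2.

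**Lemma 2.** *Consider a semialgebraic family of subsets of $X$, each of codimension at least $c$, with fewer than $kc$ parameters. For almost every $k$-tuple of product states, no member of the family contains all $k$.*

*Proof.* The offending tuples form a set of dimension less than $kc+k(4-c)=\dim X^k$. ∎

We can now say what concurrence determines. Put $V_I(t)=e^{iLt}Ve^{-iLt}$. Call $H$ *sign-blind* if one of the following holds:

(a) $H$ commutes with some $u\cdot\vec\sigma$ acting on one qubit.

(b) $V$ has eigenvalue multiplicities $(1,3)$ and commutes with $L$.

**Theorem 1.** *The Hamiltonians $H=V+L$ and $H'=V'+L'$ are equivalent if and only if two conditions hold. First, $L'-L$ commutes with $V_I(t)$ for all $t$. Second, either $V'=V$, or $H$ is sign-blind and $V'=-V$. In particular:*

1. *Concurrence determines $H$ uniquely if and only if $H$ commutes with no non-zero local term.*
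2. *Distinct interactions are equivalent exactly when $V'=-V$ and $V$ has two distinct eigenvalues.*
3. *Almost any 30 product states separate all inequivalent Hamiltonians.*

*Proof. Step 1: $M'\equiv M$ if and only if $V'=V$ and $[L'-L,V_I]\equiv0$.* Write $U=e^{-iLt}W$ with $\dot W=-iV_IW$. Since $e^{-iLt}$ is real orthogonal, $V_I$ is real and $M=W^TW$. The stated conditions give $\mathrm{ad}_{L'}^nV'=\mathrm{ad}_L^nV$ by induction, so $V_I'=V_I$ and $M'=M$.

Conversely, if $M'\equiv M$, then $O=W'W^{-1}$ is unitary and orthogonal, hence real. Then $\dot O=-i(V_I'O-OV_I)$ is both real and imaginary. So $O=1$ and $V_I'=V_I$. Evaluating this at $t=0$ and differentiating it gives the two conditions.

*Step 2: $M(t)$ has at most two distinct eigenvalues for all $t$ if and only if $H$ is sign-blind.* In case (a), $M$ commutes with the real antisymmetric matrix $iu\cdot\vec\sigma$, whose square is $-1$. Its eigenspaces therefore have even dimension. In case (b), $M=e^{-2iVt}$.

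For the converse, $V=0$ falls under (a), so let $V\ne0$. As $t\to0$ we have $(M-1)/(-2it)\to V$. Thus $V$ has two eigenvalues, and one of its eigenprojectors $P_0$ has rank one or two. For small $t>0$ we have $M=\mu P+\nu Q$, with $\mu\neq\nu$, $Q=1-P$ and $P(t)\to P_0$. The diagonal blocks of

$$\dot M=-i(VM+MV+[M,L])\tag{5}$$

give $PVP\propto P$ and $QVQ\propto Q$.

If $P$ has rank one, then $QP_0Q\propto Q$ forces $QP_0Q=0$, so $P=P_0$. The off-diagonal block of Eq. (5) then gives $PLQ=0$, which is case (b).

If $P$ has rank two, write it as in Eq. (4), and write $V\propto u_0\cdot\vec\sigma\otimes v_0\cdot\vec\sigma$. Resolve $u_0$ along and across $u$, and $v_0$ along and across $v$. The block-diagonal part of $V$ is proportional to

$$u_\parallel\cdot\vec\sigma\otimes v_\parallel\cdot\vec\sigma+u_\perp\cdot\vec\sigma\otimes v_\perp\cdot\vec\sigma .$$

It must lie in the span of $1$ and $P$, so $u_\perp=0$ or $v_\perp=0$. By analyticity, and after exchanging the qubits if necessary, $M(t)$ commutes with $Z=u_0\cdot\vec\sigma\otimes1$ for all $t$, and $u=\pm u_0$ for small $t$. Equation (5) gives $[M,[L,Z]]=0$. But $[L,Z]$ acts on the first qubit and anticommutes with $Z$, hence with $2P-1$. So $[L,Z]=0$, which is case (a).

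*Step 3: the classification.* By Lemma 1, equivalence means that $M'(t)=e^{i\phi}M(t)+c\,1$ at each time. If $M(t)$ has three or more distinct eigenvalues, the map $z\mapsto e^{i\phi}z+c$ preserves the unit circle, so $c=0$. Otherwise the two spectra span chords of equal length, so $M'$ is a phase times $M$ or $\bar M$. In either case the phase is a fourth root of unity, and it equals 1 for small $t$.

By analyticity and Step 2, either $M'\equiv M$, or $H$ is sign-blind and $M'\equiv\bar M$. The second option does give equivalence, because eigenvalues $\mu,\nu$ imply $\bar M=(\mu+\nu-M)/\mu\nu$. Since $\bar M$ is generated by $-V+L$, Step 1 yields the classification. Statement 2 is the case $L=L'=0$.

For statement 1, suppose a local term $B\neq0$ commutes with $H$. It then commutes with $V$ and $L$ separately, so $H+B$ is equivalent to $H$.

Now suppose there is no such $B$. Then $H$ is not sign-blind. Let $\mathfrak g$ be the space of local terms that commute with all $V_I(t)$. It is closed under $i[\cdot,\cdot]$ and $i[L,\cdot]$. Let $L_1$ be the orthogonal projection of $L$ onto $\mathfrak g$. For $B\in\mathfrak g$, the operator $i[L-L_1,B]$ lies in $\mathfrak g$ and is orthogonal to $\mathfrak g$, so it vanishes. Taking $B=L_1$ shows that $L_1$ commutes with $H$, so $L_1=0$. Then all of $\mathfrak g$ commutes with $H$, so $\mathfrak g=0$.

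For statement 3, inequivalent pairs have 29 parameters up to a common scale. Apply Lemma 2 with $c=1$. ∎

From now on $L=0$, as in Ref. [6]. If $V=\sum_\lambda\lambda P_\lambda$, then

$$C_\psi=|f_\psi|,\qquad f_\psi(t)=\sum_\lambda w_{P_\lambda}\,e^{-2i\lambda t}.\tag{6}$$

The hardest case is the Ising family $V=u\cdot\vec\sigma\otimes v\cdot\vec\sigma$. Its equivalence classes form $\mathbb{RP}^2\times\mathbb{RP}^2$, and its curves are

$$C_\psi^2=s(u,a)\,s(v,b)\sin^22t.\tag{7}$$

Each input therefore reveals only one number about $(u,v)$.

**Theorem 2.** *For every interaction $V$, only finitely many interactions share its curves for the four inputs*

$$(a,b)=(\hat x,\hat x),\ (\hat z,\hat x),\ (\hat z,\hat z),\ (\hat y,\hat z).\tag{8}$$

*One further value $C_\psi(t)$, at almost any $(\psi,t)$, then identifies $V$. No scheme with four product inputs identifies every interaction, even if each input is chosen using the preceding curves.*

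*Proof. Step 1: for a real projector $P\ne0,1$, the four values of $|w_P|$ are not all zero, and only finitely many projectors share them.* For rank one or three, Eq. (3) gives $R_{xx},R_{zx},R_{zz},R_{yz}$. The first two cannot both equal 1. The first and third columns of $R$ are each fixed up to the sign of one entry, and they determine $R$.

For rank two, put $p_i=1-u_i^2$ and $q_i=1-v_i^2$. The data are $p_xq_x,\ p_zq_x,\ p_zq_z,\ p_yq_z$. There are four cases.

- If $u=\pm\hat z$, the data include $q_x$ and $q_z$.
- If $v=\pm\hat x$, they include $p_z$ and $p_y$.
- If $v=\pm\hat z$, they include $p_x$ and $p_z$.
- Otherwise $p_zq_xq_z\ne0$. The data give the ratios $p_x:p_y:p_z$. The relation $\sum_i p_i=2$ then fixes the $p_i$, and hence $q_x$ and $q_z$.

In each case some datum is non-zero and finitely many $(u,v)$ remain.

*Step 2: a curve determines $f_\psi$ up to a factor $e^{i\phi+i\gamma t}$ and finitely many choices.* The argument uses zeros, as in one-dimensional phase retrieval [11]. A zero curve gives $f_\psi=0$. Otherwise, normalise $f$ so that its lowest frequency is zero and has a positive coefficient. The normalised sums of at most four exponentials with the given modulus form a semialgebraic set, which has finitely many path components.

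Along a path, $f(t)\overline{f(\bar t)}$ is a fixed entire function. The zeros of $f$ are therefore confined to a fixed discrete set. By the argument principle, they and their multiplicities are constant. By Hadamard's theorem, $f$ changes only by a factor $e^{\alpha+\alpha't}$. This factor has modulus one for real $t$, and the normalisation makes it 1. Each component is thus a point.

*Step 3: finitely many interactions remain.* By Step 2, each $|w_{P_\lambda}|$ has finitely many possible values on the inputs (8). By Step 1, so does each $P_\lambda$.

Join two eigenvalues if their weights are both non-zero for some input. By Step 2, their difference then has finitely many possible values. This graph is connected. Otherwise, let $P$ be the sum of the projectors in one component. For each input, $w_P$ contains either all of the non-zero weights or none. The weights sum to zero, so $w_P=0$ for all four inputs, contradicting Step 1. Tracelessness now leaves finitely many spectra.

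For each inequivalent pair of candidates, the difference of the $C_\psi^2(t)$ is a non-zero real-analytic function of $(\psi,t)$. Almost every $(\psi,t)$ therefore separates all these pairs.

*Step 4: four inputs fail.* An adversary answers from the Ising family. It keeps a compact connected submanifold without boundary that is consistent with its answers, starting from $\mathbb{RP}^2\times\mathbb{RP}^2$. Each input defines a smooth function on this submanifold through Eq. (7). If the function is constant, the adversary keeps the submanifold. Otherwise it answers with a regular value in the range, which exists by Sard's theorem, and keeps one component of the level set.

After three inputs the dimension is at least one, so the submanifold contains a circle. The fourth function takes equal values at two points of this circle. These are inequivalent interactions with identical data. ∎

The exceptional choices of the fifth input depend on $V$. If one list of inputs must work for every $V$, more states are required. The lower bound below is topological, following an idea used for state tomography in Ref. [12].

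**Theorem 3.** *A fixed set of product states that identifies every interaction has at least seven members. There is a non-empty open set of 8-tuples in which almost every tuple identifies every interaction. Almost every 9-tuple does so as well.*

*Proof.* By Eq. (7), a successful set of $k$ states gives a continuous injection $\Phi:\mathbb{RP}^2\times\mathbb{RP}^2\to\mathbb R^k$. We use the following theorem [13]. If a closed smooth $n$-manifold embeds topologically in $\mathbb R^{n+r}$, then its dual Stiefel–Whitney classes vanish in degrees $\ge r$. Here the total dual class is $(1+x)(1+y)$, where $x,y$ generate the mod 2 cohomology of the two factors. Since $xy\neq0$, we need $k\ge7$.

For the upper bound, take eight states outside the null sets that Lemma 2 supplies below. Let $V$ and $V'$ have the same eight curves.

*Step 1: spectral width.* For $V\neq0$, let $P_\pm$ be the projectors of the extreme eigenvalues, with weights $w_\pm$. Call this pair *complementary* if $P_++P_-=1$. Complementary pairs have three parameters for ranks $\{1,3\}$ and four for ranks $\{2,2\}$. All other pairs have five.

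The highest frequency in $C_\psi^2$ is twice the spectral width, and its coefficient is $w_+\bar w_-$. This coefficient vanishes only on a complex curve, so by Lemma 2 it is non-zero for some input. Hence $V$ and $V'$ have the same width, and we may assume it is non-zero. Shift both by multiples of the identity and rescale time, so that the extreme eigenvalues are 0 and 1. All eight inputs then satisfy

$$w_+\bar w_-=w'_+\bar w'_-.\tag{9}$$

*Step 2: extreme projectors.* Put $F=w_+/w'_+$ and $G=w'_-/w_-$, which are rational functions on $X$. Away from complex curves, Eq. (9) reads $F=\bar G$. The two pairs of projectors together have at most ten parameters. There are three cases.

First, suppose $F$ or $G$ is constant. By Lemma 1 the constant is $\pm1$. The solutions have codimension at least 2, and Lemma 2 excludes the case, unless $F\equiv G\equiv\pm1$. The plus sign gives $P'_\pm=P_\pm$. The minus sign gives $P'_\pm=1-P_\pm$. Orthogonality then forces the pair to be complementary, so $V$ and $V'$ are equivalent.

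Second, suppose $dF\wedge dG\not\equiv0$. Then $F,G$ are local coordinates away from a complex curve. The solutions again have codimension at least 2, and Lemma 2 excludes the case.

Third, suppose $F,G$ are non-constant and $dF\wedge dG\equiv0$. The solutions have codimension at least 1. We show that this case has at most seven parameters, and is therefore excluded, unless both pairs have ranks $\{2,2\}$. This is clear if both pairs are complementary. By symmetry, assume that the unprimed pair is not.

Two of the projectors $P_+$, $P_-$, $1-P_+-P_-$ then have rank one, say $e_1e_1^T$ and $e_2e_2^T$. The weights $w_\pm$ span the same space as $(e_1\cdot\psi)^2$ and $(e_2\cdot\psi)^2$. Their common zeros are therefore the two product states $\psi_0,\bar\psi_0$ orthogonal to $e_1$ and $e_2$.

Let $\Sigma$ be an irreducible curve of zeros of $F$. It lies in $\{w_+=0\}$. Like every projective curve, it meets the quadric $\{w_-=0\}$, so it contains $\psi_0$ or $\bar\psi_0$. Near a generic point of $\Sigma$, the function $G$ is holomorphic and $F=\zeta^m$ for a local coordinate $\zeta$ defining $\Sigma$. Thus $d\zeta\wedge dG=0$, and $G$ is constant on $\Sigma$. It follows that $w'_-\propto w_-$ on $\Sigma$. Since $P'_-$ is real, $w'_-$ vanishes at both $\psi_0$ and $\bar\psi_0$. The same argument, applied to $1/F$ on a curve of poles of $G$, shows that $w'_+$ vanishes there too.

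If the primed pair is not complementary, its vectors $e_1',e_2'$ therefore span the same plane as $e_1,e_2$, which leaves one parameter. If it is complementary, Eqs. (3) and (4) show that $w'_+(\psi_0)=0$ leaves at most two. The total is at most $5+2=7$.

*Step 3: interior eigenvalues.* Suppose $P'_\pm=P_\pm$ but $V'\ne V$. Set $P_\lambda=0$ when $\lambda$ is not an eigenvalue. Put $h=f'_\psi-f_\psi=\sum_\lambda h_\lambda e^{-2i\lambda t}$, where $h_\lambda=w_{P'_\lambda-P_\lambda}$. Let $m$ and $n$, both in $(0,1)$, be the least and greatest $\lambda$ with $P'_\lambda\neq P_\lambda$. The highest frequency in

$$|f'_\psi|^2-|f_\psi|^2=\mathrm{Re}\,[(f'_\psi+f_\psi)\bar h]$$

must cancel. According as $1-m$ is greater than, less than or equal to $n$, this gives

$$w_+\bar h_m=0,\qquad \bar w_-h_n=0,\qquad\text{or}\qquad w_+\bar h_m+\bar w_-h_n=0.\tag{10}$$

These equations involve only $P_\pm$ and two orthogonal decompositions of the remaining space, whose dimension is at most two. So they have at most $5+1+1=7$ parameters.

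None of them holds identically. For the first two this follows from Lemma 1. The third would make $h_n/w_+$ both holomorphic and antiholomorphic, so that $P'_n-P_n=cP_++c'1$. Restricting to the ranges of $P_-$ and $P_+$ gives $c'=c=0$, a contradiction. Lemma 2 excludes this case.

Only pairs of Ising interactions of equal strength remain. They have eight parameters, so Lemma 2 proves the claim for nine states. For eight states, it suffices to find one tuple for which $\Phi$ is a smooth embedding, because that property survives small perturbations.

*Step 4: an embedding.* Take as inputs the eight edges of the path

$$a_1-b_1-a_2-b_2-a_3-b_3-a_4-b_4-a_5 .$$

The components of $\Phi$ are $p_iq_j$, where $p_i=s(u,a_i)$ and $q_j=s(v,b_j)$. We impose two open conditions.

(A) No orthonormal $x,y$ satisfy $(x\cdot c)(y\cdot c)=0$ for four of the $c=a_i$, or for all four $c=b_j$.

(B) The $a_i$ lie on a unique conic $a^TN_0a=0$, and $\tfrac12\mathrm{tr}N_0$ is not an eigenvalue of $N_0$.

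Both hold if the $a_i$ form a regular pentagon at a small positive latitude and $b_j=a_j$. No three of these points lie on a great circle, so a violation of (A) would need $x$ and $y$ each to be normal to two of them. Such normals are nearly vertical and cannot be orthogonal. For (B), $N_0=\mathrm{diag}(1,1,-\kappa)$ with $\kappa>0$.

Apply (A) to the orthogonal vectors $u-u'$ and $u+u'$, and to $u$ and a tangent vector $\dot u$. It shows that any four $p_i$ give an injective immersion of $\mathbb{RP}^2$. The same holds for the four $q_j$.

By (B), the ratios of the five $p_i$ determine $\pm u$. Indeed, suppose $p_i(u)=c\,p_i(u')$ for all $i$. Then $N=(1-uu^T)-c(1-u'u'^T)$ is a multiple of $N_0$. It has the eigenvalue $1-c=\frac12\mathrm{tr}N$ on a vector normal to $u$ and $u'$. Hence $N=0$ and $u'=\pm u$.

Now $\Phi$ is injective, because the data distinguish three cases.

- Both edges at $b_j$ vanish exactly when $v=\pm b_j$. The other edges then give at least four $p_i$, and hence $\pm u$.
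- If no such $j$ exists but some edge vanishes, the zeros show which $a_i$ equals $\pm u$. The other edges give all the $q_j$, and hence $\pm v$.
- If no edge vanishes, the data give the ratios of the $p_i$. These give $\pm u$, and then $\pm v$.

Finally, almost every path satisfying (A) gives an immersion. Let $(\dot u,\dot v)\neq0$ lie in the kernel of $d\Phi$. If $\dot v=0$, at least four $\dot p_i$ vanish, so $\dot u=0$. If $\dot u=0$, all $\dot q_j$ vanish, so $\dot v=0$. Hence both are non-zero.

Delete the $\ell\le2$ vertices with $a_i=\pm u$ or $b_j=\pm v$. At least $8-2\ell$ edges remain, and they form a forest. Each imposes $\dot p_i/p_i=-\dot q_j/q_j$, and each side is a non-constant analytic function of its vertex. Adding one leaf at a time, every edge therefore removes one dimension. The point $(u,v)$ and the kernel direction have seven parameters. So the paths that fail have dimension at most

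$$7+2(9-\ell)-(8-2\ell)=17,$$

whereas all paths have dimension 18. ∎

We turn to the error analysis left open in Ref. [6]. With more inputs, a single evolution time gives a bound that is uniform over all interactions, including degenerate ones. Below, $\|\cdot\|$ is the operator norm. The proof starts from the bilinear criterion for real phase retrieval [14].

**Theorem 4.** *There are 34 product states and constants $r\le1$ and $K$ with the following property. Suppose $\|V\|,\|V'\|\le\Lambda$, and their concurrences on these states at time $\tau=r/2\Lambda$ differ by at most $\eta$. Then $\min_\pm\|V\mp V'\|\le K\Lambda\eta$.*

*Proof.* For non-zero interactions $A,B$, the function $\mathrm{Re}(w_A\bar w_B)$ does not vanish identically. Otherwise $w_A/w_B$ would be an imaginary constant, contradicting Lemma 1. Such pairs have 16 parameters up to scale. By Lemma 2 and compactness, almost any 17 states $\psi_k$ satisfy

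$$\max_k|\mathrm{Re}(w_A\bar w_B)|\ge\kappa\|A\|\|B\|\tag{11}$$

for some $\kappa>0$. Use these states and their complex conjugates. With $A=2\tau V$,

$$E_k(A):=\tfrac12\big(C_{\psi_k}^2+C_{\bar\psi_k}^2\big)=|w_{\sin A}|^2+|w_{1-\cos A}|^2=|w_A|^2+\rho_k(A).$$

This is even in $A$, and $\|\nabla\rho_k\|\le c\|A\|^3$ for $\|A\|\le1$.

Let $d\le D$ be the two numbers $\|A\mp A'\|$. Then $\|A\|,\|A'\|\le\min(D,r)$. Applying Eq. (11) to $A-A'$ and $A+A'$ gives

$$\max_k|E_k(A)-E_k(A')|\ge(\kappa-cr^2)\,dD .$$

Since $C_\psi(\tau)\le\|A\|$, the left side is at most $2D\eta$. Choosing $cr^2\le\kappa/2$ gives $d\le4\eta/\kappa$, so we may take $K=4/\kappa r$. ∎

With $n$ runs and any fixed confidence, Pauli measurements on the outputs estimate these concurrences to within $\eta=O(n^{-1/2})$. Any interaction $\hat V$ of norm at most $\Lambda$ that fits the estimates within $\eta$ lies within $2K\Lambda\eta$ of $\pm V$.

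To settle the sign, let $\Delta$ be the largest difference between the 34 concurrences of $V$ and those of $-V$. A change $\delta V$ moves each concurrence by at most $2\tau\|\delta V\|$. The plus sign therefore holds once $(2+2rK)\eta<\Delta$. If $V$ has three or more distinct eigenvalues, so does $M(\tau)$, and then $\bar M$ is not of the form $e^{i\phi}M+c\,1$. Lemma 1, and Lemma 2 applied to the nine-parameter family of such $M$, show that almost any 17 states give $\Delta>0$ for all these $V$. Once the sign is settled, a gate of duration $t$ designed from $\hat V$ has error $O(\Lambda t/\sqrt n)$ in operator norm.

The rate $n^{-1/2}$ is optimal when each run is one uninterrupted evolution, by the argument of Ref. [15]. Rotating the first qubit's axis by a small angle $\theta$ changes $\Lambda\,\sigma_z\otimes\sigma_z$ by an amount of order $\Lambda\theta$. It changes $U(t)$ by at most $\theta$ at every time, so detecting it takes of order $\theta^{-2}$ runs.

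As an example, consider the exchange in quantum dots. In Kavokin's theory [8] it is an isotropic coupling between rotated spins, $H=J_0\,\mathbf S_1\cdot R\,\mathbf S_2$. Here $\mathbf S=\vec\sigma/2$, and $R$ is a rotation by $\theta<\pi/2$ about an axis $\hat n$. In terms of Eq. (1),

$$J=J_0\cos\theta,\qquad\vec\beta=-\hat n\tan\theta,\qquad\Gamma=(\sec\theta-1)\,\hat n\hat n^T .$$

The spectrum has a threefold degeneracy, so this model lies outside the scheme of Ref. [6]. Equations (3) and (6) give

$$C_\psi(t)=\tfrac12(1-a\cdot Rb)\,|\sin J_0t| .$$

The inputs (8) yield $|J_0|$ and $R_{xx},R_{zx},R_{zz},R_{yz}$. The fifth input $(\hat y,\hat x)$ yields $R_{yx}$. Since $R_{xx}>0$, orthogonality of the columns fixes $R_{xz}$, and hence $R$. Within this model, $\vec\beta$ and $\Gamma$ thus follow in closed form without prior knowledge of $J_0$. To first order in $\theta$, the inputs $(\hat y,\hat z)$, $(\hat z,\hat x)$ and $(\hat y,\hat x)$ have amplitudes $\frac12(1-\beta_x)$, $\frac12(1-\beta_y)$ and $\frac12(1+\beta_z)$. By Theorem 1, no product input reveals the sign of $J_0$.

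In conclusion, five product states are necessary and sufficient to identify every two-qubit interaction from concurrence. The only remaining ambiguity is the sign of Ising and isotropic couplings. When single-qubit terms are present, concurrence determines the full Hamiltonian exactly when it has no conserved local term. Three questions remain open. We do not know whether seven fixed states can suffice. With unknown single-qubit terms, we have only the upper bound of 30 states. Our error bound uses 34 states and non-explicit constants, and we have not proved a comparable bound for the five-state scheme.

---

[1] S. G. Schirmer and D. K. L. Oi, arXiv:0902.3434.

[2] D. M. Reich, G. Gualdi and C. P. Koch, arXiv:1305.3222.

[3] H.-Y. Huang, Y. Tong, D. Fang and Y. Su, Phys. Rev. Lett. **130**, 200403 (2023).

[4] W. Gong, M. Ma, S. Chen, J. Cotler and H.-Y. Huang, arXiv:2610.06709.

[5] J. H. Cole, S. J. Devitt and L. C. L. Hollenberg, arXiv:quant-ph/0508229.

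[6] S. J. Devitt, J. H. Cole and L. C. L. Hollenberg, arXiv:quant-ph/0511168.

[7] E. D. Sontag, arXiv:math/0111135.

[8] K. V. Kavokin, Phys. Rev. B **64**, 075305 (2001).

[9] S. Hill and W. K. Wootters, Phys. Rev. Lett. **78**, 5022 (1997); J. Zhang, J. Vala, S. Sastry and K. B. Whaley, Phys. Rev. A **67**, 042313 (2003).

[10] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998), Ch. 2.

[11] A. Walther, Opt. Acta **10**, 41 (1963).

[12] T. Heinosaari, L. Mazzarella and M. M. Wolf, Commun. Math. Phys. **318**, 355 (2013); M. Kech, P. Vrana and M. M. Wolf, arXiv:1503.00506.

[13] R. Thom, Ann. Sci. Éc. Norm. Supér. **69**, 109 (1952); W.-T. Wu, *A Theory of Imbedding, Immersion, and Isotopy of Polytopes in a Euclidean Space* (Science Press, 1965).

[14] Y. Wang and Z. Xu, Appl. Comput. Harmon. Anal. **47**, 423 (2019).

[15] A. Dutkiewicz, T. E. O'Brien and T. Schuster, Quantum **8**, 1537 (2024).
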